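\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calx}{\mathcal{X}}
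\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\FIN}{\mathcal{F}\mathrm{in}}
\newcommand{\VCYC}{\mathcal{V}\mathrm{cyc}}
\newcommand{\CVCYC}{\mathcal{C}\mathrm{vcy}}
\newcommand{\EGF}[2]{E_{#2}(#1)}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}

\title[Optimal primes and families for the relative assembly map]
{The optimal set of primes and the smallest family for the relative assembly map in $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

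\begin{document}

\begin{abstract}
Let a group $G$ act on a regular ring $R$. We prove that the $K$-theoretic relative assembly map from finite to virtually cyclic subgroups becomes bijective after inverting those primes $p$ for which some subgroup $\IZ/p\times\IZ$ of $G$ fixes a point of characteristic $p$ of the center of $R$. For commutative $R$, each of these primes does occur for a subgroup of $G$. We deduce the first statement from a result without regularity assumptions. For finitary localizing invariants of stable $\infty$-categories which are linear over a given connective commutative ring spectrum, we determine the smallest family that contains the finite subgroups and can replace the virtually cyclic ones. In particular, L\"uck's theorems on the relative assembly map and on the generation of twisted Nil-terms hold for stable $\infty$-categories, which he had left open.
\end{abstract}

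\maketitle

\section{Introduction}

This section contains the statements of our results and a comparison with earlier work. All groups are discrete and $K$-theory is non-connective. A ring is \emph{regular} if it is Noetherian and every finitely generated module has finite projective dimension. For a set $\calp$ of primes, a \emph{$\calp$-isomorphism} is a homomorphism which becomes bijective after inverting the primes in $\calp$.

\subsection{On the primes which occur for regular coefficient rings}

Let $G$ act on a regular ring $R$. L\"uck~\cite[Theorem~1.2]{Lueck} proved that the relative assembly map
\begin{equation}\label{eq:rel}
H_n^G(\EGF{G}{\FIN};\bfK_R)\to H_n^G(\EGF{G}{\VCYC};\bfK_R)
\end{equation}
is a $\calp(G,R)$-isomorphism. Here $\calp(G,R)$ consists of the primes that are orders of elements of $G$ and are not units in $R$. Earlier results in this direction are due to Grunewald~\cite{Grunewald} and L\"uck--Steimle~\cite{LS}. The set $\calp(G,R)$ does not depend on the action. We replace it by a subset which does.

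\begin{notation}
Let $G$ act on a commutative ring $\Lambda$. A subgroup $H$ \emph{fixes a point} of $\Lambda$ if there is a ring homomorphism $\chi\colon\Lambda\to k$ to a field with $\chi(ha)=\chi(a)$ for all $h\in H$ and $a\in\Lambda$. The \emph{characteristic} of the point is that of $k$.

For a ring $R$ with $G$-action, let $\calq(G,R)$ be the set of primes $p$ for which some subgroup of $G$ isomorphic to $\IZ/p\times\IZ$ fixes a point of characteristic $p$ of the center of $R$.
\end{notation}

\begin{theorem}\label{the:primes}
Let $G$ act on a regular ring $R$.
\begin{enumerate}
\item\label{the:primes:upper} The map~\eqref{eq:rel} is a $\calq(G,R)$-isomorphism for all $n\in\IZ$.
\item\label{the:primes:lower} If $R$ is commutative and $p\in\calq(G,R)$, then there is a subgroup of $G$ for which the cokernel of the relative assembly map in degree $2$ has an element of order $p$.
\end{enumerate}
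Hence, for commutative $R$, the relative assembly map is a $\calp$-isomorphism in all degrees and for all subgroups of $G$ if and only if $\calq(G,R)\subseteq\calp$.
\end{theorem}

For a field of characteristic $p$, the relative assembly map is therefore bijective for all subgroups precisely if the kernel of the action contains no $\IZ/p\times\IZ$. For instance, let $\IZ/p\times\IZ$ act on $\overline{\IF}_p$, with $\IZ/p$ acting trivially and $\IZ$ by the Frobenius. Then~\eqref{eq:rel} is bijective, although $p\in\calp(G,R)$ and the ring $\overline{\IF}_p[\IZ/p]$ is not regular.

In assertion~\ref{the:primes:lower} one can drop neither the passage to a subgroup nor the commutativity, see Remarks~\ref{rem:subgroups} and~\ref{rem:noncomm}.

\subsection{On the smallest family for arbitrary coefficients}

A \emph{$G$-category} will be a small idempotent complete stable $\infty$-category with $G$-action. Let $\Lambda$ be a commutative (i.e., $\mathbb{E}_\infty$) ring spectrum with $G$-action. A \emph{$\Lambda$-linear} $G$-category is a module over $\Perf(\Lambda)$ in $G$-categories. Every $G$-category is linear over the sphere spectrum $\IS$, and $\Perf(R)$ is linear over the center of the ring $R$. A $G$-category $\calc$ and a finitary localizing invariant $E$, such as $K$-theory, define a $G$-homology theory $H^G_*(-;\bfE_\calc)$, see Subsection~\ref{subsec:homology}.

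\begin{notation}
Let $G$ act on a commutative ring $\Lambda$. The family $\caln(G,\Lambda)$ consists of the finite subgroups of $G$ and of those \emph{nilpotent} subgroups $W\cong Q\rtimes\IZ$ for which one of the following holds:
\begin{itemize}
\item $Q$ is trivial and $W$ fixes a point of $\Lambda$;
\item for some prime $p$, the group $Q$ is a finite $p$-group and $W$ fixes a point of characteristic $p$ of $\Lambda$.
\end{itemize}
\end{notation}

\begin{theorem}\label{the:family}
Let $\Lambda$ be a commutative ring spectrum with $G$-action and let $\calp$ be a possibly empty set of primes. Put $\caln=\caln(G,\pi_0(\Lambda)[\calp^{-1}])$.
\begin{enumerate}
\item\label{the:family:upper} For every $\Lambda$-linear $G$-category $\calc$ and every finitary localizing invariant $E$, the map
\[
H_n^G(\EGF{G}{\caln};\bfE_\calc)\to H_n^G(\EGF{G}{\VCYC};\bfE_\calc)
\]
is a $\calp$-isomorphism for all $n\in\IZ$.
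\item\label{the:family:lower} Suppose that $\Lambda$ is connective. Let $\calf$ be a family with $\FIN\subseteq\calf\subseteq\VCYC$ such that assertion~\ref{the:family:upper} holds for $E=K$ with $\calf$ in place of $\caln$. Then $\caln\subseteq\calf$.
\end{enumerate}
\end{theorem}

Take $\calp=\emptyset$ and $\Lambda=\IS$ or $\Lambda=\IZ$. Then the infinite members of $\caln$ are the subgroups $Q\rtimes_\alpha\IZ$ for which $|Q|$ and the order of $\alpha$ are powers of the same prime. So these groups and the finite ones can replace the virtually cyclic groups in the $K$-theoretic Farrell--Jones Conjecture, and none of the infinite ones can be omitted. The coefficients which show the latter come from additive categories. Thus the smallest family is the same for additive and for stable coefficients.

\subsection{On regular stable $\infty$-categories and twisted Nil-terms}

In~\cite[Remark~1.16]{Lueck} it is left open whether Theorems~1.2 and~1.13 of that paper hold for stable $\infty$-categories. The next two results show that they do.

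\begin{theorem}\label{the:regular}
Let $\calc$ be a $\Lambda$-linear $G$-category and let $E$ be a finitary localizing invariant. Suppose that $E(\calc)_{hC}\to E(\calc_{hC})$ is an equivalence for every infinite cyclic subgroup $C\subseteq G$. Then
\[
H_n^G(\EGF{G}{\FIN};\bfE_\calc)\to H_n^G(\EGF{G}{\VCYC};\bfE_\calc)
\]
is a $\calq(G,\pi_0(\Lambda))$-isomorphism for all $n\in\IZ$. The hypothesis holds if $E=K$ and $\calc$ has a $G$-invariant bounded $t$-structure with Noetherian heart.
\end{theorem}

One can always take for $\Lambda$ the sphere spectrum with all those primes inverted that act invertibly on $\calc$.

As in~\cite{Lueck}, a group is \emph{covirtually cyclic} if it is finite or of the form $V=F\rtimes\IZ$ with $F$ finite. In the second case, a \emph{polarization} is an element $t\in V$ which generates $V/F$. We write $NE_n(V;\calc)$ for the $n$-th homotopy group of the cofiber of the assembly map of $V$ for the family $\FIN$. It is the sum of the two twisted Nil-terms of $\calc_{hF}$ by~\cite[Theorem~A]{KK}.

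\begin{theorem}\label{the:nil}
Let $V$ be infinite covirtually cyclic, let $\calc$ be a $\Lambda$-linear $V$-category, and let $E$ be a finitary localizing invariant. Then the induction map
\[
\bigoplus_W NE_n(W;\calc)[\calp^{-1}]\to NE_n(V;\calc)[\calp^{-1}]
\]
is surjective for all $n\in\IZ$ and all sets of primes $\calp$, where $W$ runs through the infinite members of $\caln(V,\pi_0(\Lambda)[\calp^{-1}])$. In particular, after localizing at $p$, the nilpotent subgroups $Q\rtimes\IZ$ with $Q$ a $p$-group suffice.
\end{theorem}

\subsection{On earlier work and the method of proof}

For additive categories, and without the fixed point condition, Theorem~\ref{the:nil} is essentially contained in~\cite[Sections~7 and~8]{Lueck}, which builds on Hambleton--L\"uck~\cite{HL}. For trivial actions, Theorem~\ref{the:primes}~\ref{the:primes:upper} follows from L\"uck's theorem and the Transitivity Principle. The new points are the fixed point condition, the stable coefficients, and the two optimality statements. The recent work of Chinburg--Pappas--Taylor and Morrow~\cite{CPT} concerns the complementary problem of bounding exponents, which we do not address.

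The proofs in~\cite{HL,Lueck} use hyperelementary induction for the Swan ring. Its known substitute over the sphere spectrum needs the larger class of Dress groups~\cite{UW,BKW}. We use neither. We first show that the Nil-terms of any finitary localizing invariant are generated by $K_1$-classes $[1-\varphi]$ of functor categories. Modulo terms of higher degree in $\varphi$, the class $[1-f\otimes\varphi]$ behaves like a trace of $f$. This reduces the problem to a question about ideals in a commutative ring.

The linearization comes from the theory of Witt vectors. Compare Weibel~\cite{Weibel81}, the Witt vectors with coefficients of~\cite{DKNP}, and the module structures on untwisted Nil-terms due to Sosnilo~\cite{Sosnilo} and Efimov~\cite{Efimov}. Section~\ref{sec:line} is an equivariant form of Waldhausen's splitting argument~\cite{Waldhausen}, compare also~\cite{KK}. It includes the removal of the groups of dihedral type, which for additive coefficients is due to Davis--Khan--Ranicki~\cite{DKR} and Davis--Quinn--Reich~\cite{DQR}. The non-nilpotent groups are removed by lifting Carlson's modules to a Postnikov truncation of the sphere.

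\tableofcontents

\section{Basics about $G$-categories}

All stable $\infty$-categories, apart from Ind-completions and diagram categories in them, are small and idempotent complete. Functors between them are exact. A \emph{Karoubi sequence} consists of a fully faithful functor and the projection to the idempotent completion of its Verdier quotient. A \emph{finitary localizing invariant} is a functor to spectra which preserves filtered colimits and sends Karoubi sequences to cofiber sequences. We write $\Sp^\omega$ for the category of finite spectra.

\subsection{The associated homology theory}\label{subsec:homology}

For a $G$-category $\calc$ and a $G$-set $S$, let $\calc[S]=\bigoplus_S\calc$ with the diagonal action. Thus $\calc[G/H]=\ind_H^G\calc$. Put $\bfE_\calc(S)=E(\calc[S]_{hG})$. This functor on the orbit category $\Or(G)$ defines $H_*^G(-;\bfE_\calc)$. For $E=K$ and the perfect complexes over a ring or an additive category, one recovers the usual theory, see~\cite[Section~1]{BKW}.

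For an $H$-category $\calc'$ we have $(\ind_H^G\calc')[S]_{hG}\simeq\calc'[S]_{hH}$, naturally in $S$. Since $E$ preserves direct sums, we obtain
\begin{equation}\label{eq:induction}
H^G_*(X;\bfE_{\ind_H^G\calc'})\cong H^H_*(X;\bfE_{\calc'}).
\end{equation}

We will use the \emph{Transitivity Principle}, see for instance~\cite[Theorem~3.3]{BEL}. Let $\calf\subseteq\calg$ be families, and suppose that for each $H\in\calg$ the assembly map of $H$ for the family $\calf\cap H$ is a $\calp$-isomorphism in all degrees. Then so is the relative assembly map of $G$ from $\calf$ to $\calg$.

\begin{definition}
A \emph{Nil-theory} for a group $V$ is a functor $T$ from $V$-categories to spectra which preserves filtered colimits, sends Karoubi sequences to cofiber sequences, and vanishes on categories induced from finite subgroups. We put $T_i=\pi_i T$.
\end{definition}

For a family $\calf\supseteq\FIN$ of subgroups of $V$, let $T^\calf(\calc)$ be the cofiber of the assembly map for $\calf$ and $\bfE_\calc$. The category $\calc_{hH}$ is generated by the objects of $\calc$, with mapping spectra $\bigoplus_{h\in H}\map(c,hc')$. So $(-)_{hH}$ preserves fully faithful functors, and hence Karoubi sequences. By~\eqref{eq:induction}, $T^\calf$ vanishes on all categories induced from members of $\calf$. In particular, $T^\calf$ is a Nil-theory.

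\subsection{Equivariant functors}

Given $V$-categories $\calb$ and $\calc$, let $\cald$ be the category of exact functors $\calb\to\calc$ with the conjugation action. Then $\cald^{hH}=\Fun_H(\calb,\calc)$ is the category of $H$-equivariant functors.

Call $x\in\cald^{hH}$ \emph{locally finite} if, for each object $b$ of $\calb$, we have $(gx)(b)=0$ for almost all $gH\in V/H$. Such an $x$ is the same as an equivariant functor $\calb\to\calc[V/H]$. Its composite with the sum functor $\calc[V/H]\to\calc$ is
\[
\ind_H^Vx=\bigoplus_{gH\in V/H}gx\;\in\cald^{hV}.
\]
If $v$ normalizes $H$, then $v$ acts on $\cald^{hH}$, and $\ind_H^V(vx)\simeq\ind_H^Vx$ canonically. So a morphism $\psi\colon x\to vx'$ between locally finite objects induces a morphism $\ind_H^V\psi\colon\ind_H^Vx\to\ind_H^Vx'$. It sends the summand of $gH$ to that of $gvH$. If $x=x'$, the group $H$ is finite, and $v$ has infinite order, then $\ind_H^V\psi$ is therefore nilpotent at each object of $\calb$.

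\begin{lemma}\label{lem:compact}
Every $V$-category is a filtered colimit of compact $V$-categories. If $\calb$ is compact, then an endomorphism in $\Fun_V(\calb,\calc)$ which is nilpotent at each object of $\calb$ is nilpotent.
\end{lemma}
\begin{proof}
The space of objects and the space of morphisms of a $V$-category commute with filtered colimits and together detect equivalences. They are corepresented by $\ind_1^V\Sp^\omega$ and $\ind_1^V\Fun(\Delta^1,\Sp^\omega)$. So these two categories are compact generators. This proves the first claim, and shows that the compact $V$-categories arise from the two generators by finite colimits and retracts.

Consider the $\calb$ for which every object of $\Fun_V(\calb,\calc)$ is compact in $\Fun_V(\calb,\Ind\calc)$. The generators have this property, because for them the latter category is $\Ind\calc$ or its arrow category. The property passes to retracts. It also passes to finite colimits, since mapping spectra in a finite limit of categories are finite limits and colimits of functors are formed objectwise. So all compact $\calb$ have it.

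If $\theta$ is an objectwise nilpotent endomorphism of $f$, then the telescope of $\theta$ is zero. As $f$ is compact, $\theta$ is nilpotent.
\end{proof}

\subsection{The pairing with $K$-theory}

Let $T$ be a Nil-theory and $\xi\in T_{i-1}(\calb)$. The functor $\calx\mapsto T(\calb\otimes\calx)$ is a finitary localizing invariant. By~\cite[Theorems~8.7 and~9.8]{BGT}, such invariants factor through localizing motives, where $K$-theory is corepresented by $\Sp^\omega$. Hence there is a natural map $\Sigma^{i-1}K(\calx)\to T(\calb\otimes\calx)$ which sends $[\IS]\in K_0(\Sp^\omega)$ to $\xi$. Composing with evaluation yields homomorphisms
\[
\xi_\sharp\colon K_j(\Fun_V(\calb,\calc))\to T_{i-1+j}(\calc).
\]
They are natural in $\calc$, and for $j=0$ we have $\xi_\sharp[f]=T_{i-1}(f)(\xi)$.

An automorphism $u$ of an object of a stable category has a class $[u]$ in $K_1$, which depends only on the homotopy class of $u$. We use the following standard rules:
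\begin{enumerate}[label=(K\arabic*)]
\item $[uu']=[u]+[u']$;
\item $[1-ab]=[1-ba]$ for $a\colon y\to y'$ and $b\colon y'\to y$ with $1-ab$ invertible;
\item $[u]$ is additive in cofiber sequences of objects with an automorphism.
\end{enumerate}

\section{Generators for the Nil-terms of virtually cyclic groups}\label{sec:line}

Let $V$ be an infinite virtually cyclic group. It acts simplicially and with finite stabilizers on the real line with vertex set $\IZ$. If $V=F\rtimes\IZ$, we take the translation action of $V/F\cong\IZ$. Let $I$ be the poset of simplices, ordered by inclusion.

For a $V$-category $\calc$, let $\call$ be the $V$-category of finitely supported diagrams $I\to\calc$. Such a diagram has, for each vertex, two maps $r$ and $l$, which go to the objects at the edges on its right and on its left. For a vertex $a$ and an object $c$ of $\calc$, let $k^+(a,c)$ be the diagram that is $c$ at $a$ and at its right edge, with $r=\id_c$, and is zero elsewhere. Define $k^-(a,c)$ in the same way with the left edge. Let $\calk^\pm\subseteq\call$ be the thick subcategory generated by the objects $k^\pm(a,c)$.

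\begin{lemma}\label{lem:line}
There is a Karoubi sequence of $V$-categories
\[
\calk:=\calk^+\oplus\calk^-\to\call\xrightarrow{\colim}\calc.
\]
For every Nil-theory $T$, the boundary map $\partial\colon T_i(\calc)\to T_{i-1}(\calk)$ is bijective.
\end{lemma}
\begin{proof}
The category $\call$ consists of the compact objects of $\Fun(I,\Ind\calc)$. The diagram $k^+(a,c)$ is the cofiber of the map from the free diagram on $c$ at the left edge of $a$ to the free diagram on $c$ at $a$. Hence $\map(k^+(a,c),X)$ is the fiber of $\map(c,l)$, where $l$ is the left map of $X$ at $a$. The same holds for $k^-$ and $r$.

All maps $r$ are invertible for objects of $\calk^+$, and all maps $l$ are invertible for objects of $\calk^-$. So $\calk^+$ and $\calk^-$ are mutually orthogonal. Their common right orthogonal in $\Fun(I,\Ind\calc)$ consists of the diagrams in which all maps are invertible. Since $I$ is weakly contractible, the constant diagram functor identifies this orthogonal with $\Ind\calc$. Its left adjoint $\colim$ is therefore the quotient by the localizing subcategory generated by $\calk$. Passing to compact objects gives the Karoubi sequence.

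There is also a Karoubi sequence $\calc[\text{edges}]\to\call\to\calc[\text{vertices}]$. Its outer terms are sums of categories induced from finite subgroups. Hence $T(\call)=0$.
\end{proof}

\begin{lemma}\label{lem:generators}
Let $V=F\rtimes\IZ$ with $F$ finite, and let $T$ be a Nil-theory. Then $T_i(\calc)$ is generated by the elements $\xi_\sharp[1-\ind_F^V\varphi]$. Here $\calb$ is a compact $V$-category, $\xi\in T_{i-1}(\calb)$, $t$ is a polarization, $x\in\Fun_F(\calb,\calc)$ is locally finite, and $\varphi\colon x\to tx$ is a morphism.
\end{lemma}
\begin{proof}
Both $\calk^+$ and $\calk^-$ are $V$-invariant. By Lemma~\ref{lem:line} and symmetry, it suffices to show that each element of $T_{i-1}(\calk^+)$ is, up to sign, the boundary of an element of the stated form. By Lemma~\ref{lem:compact} it can be written as $\xi_\sharp[j]$ for a compact $\calb$ and an equivariant functor $j\colon\calb\to\calk^+$.

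Let $t$ translate by $-1$. An object of $\Fun_V(\calb,\call)$ is a quadruple $(x,x',r,l)$. Here $x,x'\in\Fun_F(\calb,\calc)$ are the locally finite values at the vertex $0$ and at its right edge, and $r\colon x\to x'$ and $l\colon x\to tx'$ are morphisms. Its colimit is the cofiber of $\ind_F^V r-\ind_F^V l$. For $j$ the map $r$ is invertible, so we can write $j=(x,x,\id,\varphi)$. Put $j_0=(x,x,\id,0)$. The functor $j_0\colon\calb\to\calk^+$ factors through $\calc[V/F]$, and hence $\xi_\sharp[j_0]=0$.

Both $j$ and $j_0$ are extensions of $(x,0,0,0)$ by $(0,x,0,0)$. So they are the cofibers of two maps
\[
g,g_0\colon\Sigma^{-1}(x,0,0,0)\to(0,x,0,0).
\]
These become invertible in the quotient $\Fun_V(\calb,\call)/\Fun_V(\calb,\calk)$, and the boundary map in $K$-theory sends $[g_0^{-1}g]$ to $\pm([j]-[j_0])$. The colimit functor sends $g_0^{-1}g$ to $1-\ind_F^V\varphi$.

Now tensor the Karoubi sequence which defines this quotient with $\calb$. Evaluation maps the result to the sequence of Lemma~\ref{lem:line}. By the naturality of boundary maps,
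\[
\partial\,\xi_\sharp[1-\ind_F^V\varphi]=\pm\xi_\sharp([j]-[j_0])=\pm\xi_\sharp[j].\qedhere
\]
\end{proof}

\section{Fixed points and lattices}

This section provides two lemmas. The first will give the fixed point condition in the definition of $\caln$, and the second will give nilpotency.

\subsection{Prime ideals and fixed points}

Let $W=Q\rtimes\langle v\rangle$, with $Q$ finite, act on a commutative ring spectrum $\Lambda$. For $U\subseteq Q$, let $\Lambda(U)$ be the commutative ring $\pi_0(\Lambda^{hU})$. The \emph{transfer} of $a\in\Lambda(U)$ is the element of $\Lambda(Q)$ given by the composite
\[
\Lambda\to\ind_U^Q\Lambda\xrightarrow{\ind a}\ind_U^Q\Lambda\to\Lambda.
\]
Its image in $\pi_0(\Lambda)$ is $\sum_{gU\in Q/U}ga$. The element $v$ acts on $\Lambda(Q)$.

\begin{lemma}\label{lem:fixed}
Let $\mathfrak p\subseteq\Lambda(Q)$ be a prime ideal which contains the kernel of $\Lambda(Q)\to\pi_0(\Lambda)$, all transfers from proper subgroups, and all elements $a-va$. Let $p\ge0$ be the characteristic of $\Lambda(Q)/\mathfrak p$. Then $W$ fixes a point of characteristic $p$ of $\pi_0(\Lambda)$. If $Q$ is non-trivial, then $p>0$ and $Q$ is a $p$-group.
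\end{lemma}
\begin{proof}
This is clear for trivial $Q$, so let $q=|Q|>1$. For a proper subgroup $U$, the transfer of $1$ and the integer $[Q:U]$ have the same image in $\pi_0(\Lambda)$. Thus $[Q:U]\in\mathfrak p$. So $p>0$, and a Sylow $p$-subgroup of $Q$ cannot be proper.

Let $B\subseteq\pi_0(\Lambda)$ be the image of $\Lambda(Q)$. The image $\overline{\mathfrak p}$ of $\mathfrak p$ is a prime ideal of $B$. For $a\in\pi_0(\Lambda)$ and $U\subseteq Q$, the norm $N_U(a)=\prod_{g\in U}ga$ lifts to $\Lambda(U)$. Indeed, a lift is the transfer of $a$ for the multiplicative $\mathbb{E}_\infty$-monoid $\Omega^\infty\Lambda$.

Consider the polynomial $\prod_{g\in Q}(X-ga)$. Up to sign, its coefficient at $X^{q-e}$ is the sum of the products $\prod_{g\in S}ga$ over the subsets $S\subseteq Q$ with $e$ elements. Let $U$ be the stabilizer of $S$ under left translation. The product belonging to $S$ has the form $N_U(a')$, so the sum over the orbit of $S$ is the image of a transfer from $U$. If $0<e<q$, then $U$ is proper. Hence the polynomial lies in $B[X]$ and is congruent to $X^q-N_Q(a)$ modulo $\overline{\mathfrak p}$.

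In particular, $\pi_0(\Lambda)$ is integral over $B$. So there is a homomorphism $\chi\colon\pi_0(\Lambda)\to k$ to a field with $\ker(\chi)\cap B=\overline{\mathfrak p}$. We get $\chi(ga)^q=\chi(N_Q(a))=\chi(a)^q$ for $g\in Q$, and
\[
\chi(va)^q=\chi(N_Q(va))=\chi(vN_Q(a))=\chi(N_Q(a))=\chi(a)^q.
\]
The $q$-th power map of $k$ is injective, so $\chi$ is $W$-invariant.
\end{proof}

\subsection{Lattices over a truncated sphere}

Let $\IS'$ be a Postnikov truncation of $\IS$. Let $A$ be a finite elementary abelian $p$-group with an automorphism $\alpha\ne\id$ which acts irreducibly. Since $\alpha$ generates a finite field of endomorphisms, its order $m$ is prime to $p$.

A \emph{lattice} is a functor from $BA$ to the finitely generated free $\IS'$-modules. It is \emph{free} if it is equivalent to some $\IS'[A]^e$. A \emph{pair} $(L,\beta)$ is a lattice $L$ with a map $\beta\colon L\to\alpha^*L$. A sequence of pairs is \emph{exact} if it is a fiber sequence on underlying modules. A lattice whose action is extended to $A\rtimes\langle\alpha\rangle$ defines a pair, which we denote by $(L,\alpha)$.

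\begin{lemma}\label{lem:lattice}
There is an integer $w$, prime to $p$, with the following property. Let $\mu$ be a function from equivalence classes of pairs to an abelian group such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\mu$ is additive in exact sequences;
\item $\mu(L,\beta)=0$ if $\beta$ factors through a free lattice;
\item $\mu((\IS')^e,\beta)=\tr(\beta)\cdot\mu(\IS',\id)$ if the action is trivial and $\beta$ is an integral matrix.
\end{enumerate}
Then $w\cdot\mu(\IS',\id)=0$.
\end{lemma}
\begin{proof}
\emph{Step 1: Lifting a cohomology class.}
Let $\Omega$ be the fiber of the augmentation $\IS'[A]\to\IS'$, with its action of $A\rtimes\langle\alpha\rangle$. Choose $0\ne y\in H^2(A;\IZ)$. The spectral sequence $H^*(A;\pi_*\IS')\Rightarrow\pi_*((\IS')^{hA})$ is multiplicative and has finitely many rows. The targets of its differentials are annihilated by $|A|$. By the Leibniz rule, $y^N$ is a permanent cycle for some power $N$ of $p$. So it lifts to an $A$-map $\Sigma^{-2N}\IS'\to\IS'$.

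The cofiber of the canonical map $\Sigma^{-2N}\IS'\to\Omega^{\otimes2N}$ is built from free $A$-cells of dimension $\le0$. As $\IS'$ is connective, the lift extends to a map $\widetilde y\colon\Omega^{\otimes2N}\to\IS'$. The homotopy classes of such maps carry the operator $\sigma(z)=\alpha^*(z)\circ\alpha$. It satisfies $\sigma^m=\id$ and induces $\alpha^*$ on $H^{2N}(A;\IZ)$.

\emph{Step 2: Carlson modules.}
Let $O=\IS'[\IZ/m]$ with the trivial $A$-action, so that $\pi_0O=\IZ[s]/(s^m-1)$. For $0\le j<m$ put
\[
z_j=\sum_{i=0}^{m-1}s^{-ij}\sigma^i(\widetilde y)\colon O\otimes\Omega^{\otimes2N}\to O.
\]
Then $\sigma(z_j)=s^jz_j$. So $z_j$ and the augmentation define a map of $O$-linear pairs
\[
(O\otimes\Omega^{\otimes2N},\alpha)\oplus(O[A],s^j\alpha)\to(O,s^j).
\]
It is surjective on $\pi_0$, so its fiber $(L_j,\beta_j)$ is a pair whose underlying $O$-module is projective. Put
\[
(L,\beta)=(L_1,\beta_1)\otimes_O\cdots\otimes_O(L_{m-1},\beta_{m-1}),
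\qquad u=\prod_{j=1}^{m-1}(1-s^j)\in\pi_0O.
\]
Consider the Grothendieck ring of $O$-linear, $O$-projective pairs. The pairs with a free underlying lattice span an ideal, on which $\mu$ vanishes. Modulo this ideal we have $[O\otimes\Omega,\alpha]=-1$, and hence $[L_j,\beta_j]=1-[O,s^j]$. Multiplying out and using (c), we find
\begin{equation}\label{eq:trace}
\mu(L,o\beta)=\tr_{\pi_0O/\IZ}(ou)\cdot\mu(\IS',\id)\qquad\text{for all }o\in\pi_0O.
\end{equation}

\emph{Step 3: A power of $u\cdot\id_L$ factors through a free lattice.}
Let $\pi_0O[u^{-1}]\to k$ be a homomorphism to an algebraically closed field. We claim that $k\otimes_{\pi_0O}\pi_0L$ is $kA$-projective. This is clear unless $k$ has characteristic $p$, which we assume.

Up to projective summands, $k\otimes_{\pi_0O}\pi_0L_j$ is Carlson's module for the class
\[
\overline z_j=\sum_{i=0}^{m-1}s^{-ij}\bigl((\alpha^*)^iy\bigr)^N\in H^{2N}(A;k).
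\]
Its support variety is the zero set of $\overline z_j$. The support of a tensor product is the intersection of the supports, and a module with trivial support is projective. For these facts see~\cite[Sections~5.7 and~5.9]{Benson}.

The $\alpha$-module $H^2(A;\IZ)$ is dual to $A$, so it is irreducible and has no invariants. Hence the classes $(\alpha^*)^iy$ span it, and $\overline z_0=(\sum_i(\alpha^*)^iy)^N=0$. Since $u\ne0$ in $k$, the image of $s$ is a primitive $m$-th root of unity. By Fourier inversion, $\overline z_1,\dots,\overline z_{m-1}$ span the same space as the classes $((\alpha^*)^iy)^N$. Their only common zero is therefore the origin, which proves the claim.

The module $\pi_0L[u^{-1}]$ is finitely generated projective over $\pi_0O[u^{-1}]$, and all its geometric fibers are projective over the group algebra. So it is projective over $\pi_0O[u^{-1}][A]$. By Higman's criterion, some power $u^e$ acts on $\pi_0L$ as $\sum_{a\in A}aha^{-1}$ for an additive endomorphism $h$.

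Realize $h$ on the underlying module of $L$ and take its transfer. This is a map of lattices $\tau\colon L\to L$ which factors through the free lattice $\IS'[A]\otimes L$, and $u^e-\tau$ is zero on $\pi_0$. The filtration of $\End(L)$ by its connective covers is finite and multiplicative, so $u^e-\tau$ is nilpotent in $\pi_0(\End(L)^{hA})$. The maps which factor through free lattices form an ideal. Hence this ideal contains some power $u^{e'}$.

\emph{Step 4: Conclusion.}
By (b) and~\eqref{eq:trace}, the integer $w=\tr_{\pi_0O/\IZ}(ou^{e'+1})$ annihilates $\mu(\IS',\id)$ for every $o\in\pi_0O$. The algebra $\pi_0O/p$ is \'etale over $\IF_p$, and $u$ is not nilpotent in it. Since its trace form is non-degenerate, we can choose $o$ such that $w$ is prime to $p$.
\end{proof}

\section{The induction theorem for Nil-theories}

Throughout this section $V=F\rtimes\IZ$ with $F$ finite, $\Lambda$ is a commutative ring spectrum with $V$-action, and $\caln=\caln(V,\pi_0(\Lambda)[\calp^{-1}])$. The section is devoted to the proof of the following result.

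\begin{theorem}\label{the:induction}
For every Nil-theory $T$, every $\Lambda$-linear $V$-category $\calc$, and every $i\in\IZ$, the group
\[
\Gamma=\cok\Bigl(\bigoplus_{W\in\caln}T_i(\calc[V/W])\to T_i(\calc)\Bigr)[\calp^{-1}]
\]
is trivial.
\end{theorem}

\subsection{Preparations}

The $V$-category $\calc$ is the filtered colimit of the categories $\calc\otimes\Fun(Z,\Sp)^\omega$, where $Z$ runs through the skeleta of $EV$. The group $\Gamma$ commutes with this colimit. The pointwise smash product makes $\Fun(Z,\Sp)^\omega$ a module over $\Fun(Z,\Sp^\omega)$. So we can and will assume that $\calc$ is equivariantly a module over $\Perf(\Lambda)\otimes\Fun(Z,\Sp^\omega)$, for a free $V$-$CW$-complex $Z$ of finite dimension $d$. The second factor is only needed in Subsection~\ref{subsec:nilpotent}.

Fix $\calb$, $\xi$, $t$, $x$, and $\varphi$ as in Lemma~\ref{lem:generators}, and let $\cald$ be the category of exact functors $\calb\to\calc$. It inherits the module structure. For an objectwise nilpotent endomorphism $\theta$ in $\cald^{hV}$, let $\langle\theta\rangle\in\Gamma$ be the class of $\xi_\sharp[1-\theta]$. We have to show that $\langle\ind_F^V\varphi\rangle=0$.

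Let $\varphi^{(n)}\colon x\to t^nx$ be the $n$-fold twisted composite of $\varphi$. It is a component of the restriction of $(\ind_F^V\varphi)^n$ to $F$. By Lemma~\ref{lem:compact} it vanishes for large $n$.

For $Q\subseteq F$, put $M_Q=\ind_Q^F\Lambda\in\Perf(\Lambda)^{hF}$. A \emph{permutation object} is a finite sum of such objects. A \emph{morphism of degree $n\ge0$} from $M$ to $M'$ is a homotopy class $f\colon M\to t^nM'$. It defines
\[
\widehat f=\ind_F^V(f\otimes\varphi^{(n)})\colon\ind_F^V(M\otimes x)\to\ind_F^V(M'\otimes x).
\]
The assignment $f\mapsto\widehat f$ respects sums and composition, and it is zero in large degrees. It sends the canonical equivalence $M_F\simeq tM_F$ to $\ind_F^V\varphi$. So it suffices to prove the following for all $n\ge1$:
\begin{equation}\label{eq:claim}
\langle\widehat f\,\rangle=0\ \text{for every endomorphism $f$ of degree $n$ of a permutation object.}
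\end{equation}
This holds for large $n$. We argue by downward induction, and so we fix $n\ge1$ and assume~\eqref{eq:claim} in all degrees greater than $n$.

\subsection{Linearization}

Let $f$ and $f'$ be endomorphisms of degree $n$ of a permutation object $M$. The geometric series shows that
\[
(1-\widehat f\,)(1-\widehat{f'})(1-\widehat f-\widehat{f'})^{-1}=1-\sum_{j>n}\widehat{f_j}
\]
for endomorphisms $f_j$ of degree $j$. By splitting off the term of lowest degree repeatedly, we can write the right side as a finite product of factors $1-\widehat h$, with $h$ homogeneous of degree greater than $n$. By (K1) and the induction hypothesis, $f\mapsto\langle\widehat f\,\rangle$ is additive in degree $n$.

By (K2), $\langle\widehat f\,\rangle$ is also invariant under cyclic permutation of the factors of a composite. Therefore
\begin{equation}\label{eq:diagonal}
\langle\widehat f\,\rangle=\sum_j\langle\widehat{f_{jj}}\rangle,
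\end{equation}
where the $f_{jj}$ are the diagonal entries of $f$ for a decomposition of $M$ into objects $M_Q$.

It remains to treat $M=M_Q$. We use a second induction and assume the claim in degree $n$ for all $M_U$ with $|U|<|Q|$. By cyclic invariance and~\eqref{eq:diagonal}, this implies for an endomorphism $f$ of degree $n$ that
\begin{equation}\label{eq:smaller}
\langle\widehat f\,\rangle=0\ \text{if $f$ factors through a sum of objects $M_U$ with $|U|<|Q|$.}
\end{equation}

\subsection{Double cosets}

By adjunction and the double coset formula, an endomorphism of degree $n$ of $M_Q$ is a $Q$-map
\[
\Lambda\to t^nM_Q\simeq\bigoplus_{QvQ\subseteq t^nF}\ind^Q_{Q\cap vQv^{-1}}\Lambda.
\]
By additivity we can treat the summands separately. If $U=Q\cap vQv^{-1}$ is a proper subgroup of $Q$, then the endomorphism factors through $\ind_Q^F\ind_U^Q\Lambda=M_U$, and~\eqref{eq:smaller} applies.

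So fix $v\in t^nF$ which normalizes $Q$, and put $W=Q\rtimes\langle v\rangle$. The restriction of $\varphi^{(n)}$ to $Q$ is a morphism $\psi\colon x\to vx$ in $\cald^{hQ}$. For any $\beta\colon M\to vM$ in $\Perf(\Lambda)^{hQ}$, the map $f=\ind_Q^F\beta$ is an endomorphism of degree $n$ of $\ind_Q^FM$, and the projection formula gives
\begin{equation}\label{eq:projection}
\widehat f=\ind_Q^V(\beta\otimes\psi).
\end{equation}
The endomorphisms belonging to the double coset of $v$ arise in this way from the elements $c\in\Lambda(Q)$, viewed as maps $\Lambda\to\Lambda\simeq v\Lambda$. Hence we must show that the additive map
\[
\lambda\colon\Lambda(Q)\to\Gamma,\qquad c\mapsto\langle\ind_Q^V(c\otimes\psi)\rangle
\]
is zero.

The automorphism $1-\ind_Q^V(c\otimes\psi)$ is induced from an automorphism in $\cald^{hW}=\Fun_V(\calb,\calc[V/W])$. By the naturality of $\xi_\sharp$, the element $\lambda(c)$ comes from $T_i(\calc[V/W])$. Thus $\lambda=0$ if $W\in\caln$. We now suppose that $\lambda\ne0$, and we reach a contradiction by showing that $W\in\caln$.

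\subsection{The group $W$ fixes a point}

Let
\[
J=\{a\in\Lambda(Q)\mid\lambda(ca)=0\text{ for all }c\in\Lambda(Q)\}.
\]
This is a proper ideal. The primes in $\calp$ act injectively on $\Lambda(Q)/J$, because they act bijectively on $\Gamma$. So there is a prime ideal $\mathfrak p\supseteq J$ which contains no element of $\calp$. We check the hypotheses of Lemma~\ref{lem:fixed}.
\begin{itemize}
\item If $a$ is a transfer from a proper subgroup $U$, then $ca$ factors through $\ind_U^Q\Lambda$. So $a\in J$ by~\eqref{eq:smaller}.
\item Any $a\in\Lambda(Q)$ defines an endomorphism of degree $0$ of $M_Q$. Its two composites with the endomorphism given by $c$ are given by $ca$ and $c\cdot va$. So $a-va\in J$ by cyclic invariance.
\item If $a$ maps to zero in $\pi_0(\Lambda)$, then $\ind_Q^V(a\otimes\id_x)$ is objectwise zero. It is nilpotent by Lemma~\ref{lem:compact}. So a power of $a$ lies in $J$, and $a\in\mathfrak p$.
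\end{itemize}
Let $p$ be the characteristic of $\Lambda(Q)/\mathfrak p$. Since $p\notin\calp$, Lemma~\ref{lem:fixed} shows that $W$ fixes a point of characteristic $p$ of $\pi_0(\Lambda)[\calp^{-1}]$. It also shows that $Q$ is trivial, or that $p>0$ and $Q$ is a $p$-group.

\subsection{The group $W$ is nilpotent}\label{subsec:nilpotent}

We may assume that $Q$ is a non-trivial $p$-group. Let $\alpha$ be the automorphism $g\mapsto v^{-1}gv$ of $Q$. If $\alpha$ is unipotent on the Frattini quotient, then it has $p$-power order by Burnside's theorem. In this case $W$ is a central extension of a finite $p$-group, and hence nilpotent.

Otherwise $Q$ has an elementary abelian quotient $A=Q/U$ on which $\alpha$ acts irreducibly and non-trivially. We exclude this case using Lemma~\ref{lem:lattice} with $\IS'=\tau_{\le d+3}\IS$.

Consider local systems of finitely generated free modules on the $d$-dimensional complex $Z/Q$. The fiber of $\IS\to\IS'$ is $(d+4)$-connective. By obstruction theory, base change from $\IS$ to $\IS'$ is essentially surjective on these local systems, and it is bijective on $\pi_0$, $\pi_1$, and $\pi_2$ of their mapping spaces. Hence the pullback of a pair $(L,\beta)$ along $Z/Q\to BQ\to BA$ lifts to a morphism
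\[
\widetilde\beta\colon\widetilde L\to v\widetilde L\qquad\text{in }\Fun(Z/Q,\Sp^\omega)=\Fun(Z,\Sp^\omega)^{hQ},
\]
and the lifted pair is unique up to equivalence. Maps of pairs and factorizations of $\beta$ lift as well. For $c\in\Lambda(Q)$ we define
\[
\mu(L,\beta)=\langle\ind_Q^V(\widetilde\beta\otimes c\otimes\psi)\rangle\in\Gamma.
\]
Then $\mu(\IS',\id)=\lambda(c)$. We verify the three conditions of Lemma~\ref{lem:lattice}.

(a) Given an exact sequence of pairs, lift its second map. The lift is fiberwise split surjective, and its fiber lifts the first pair. Tensoring with a representative of $c\otimes\psi$ and inducing are exact functors, so (K3) applies.

(b) By (K2) we may assume that $L=\IS'[A]^e$. Then $\beta$ is a matrix over $\IZ[A]$, so it already lifts to an $A$-equivariant map on $\IS[A]^e$. By~\eqref{eq:projection}, we have $\mu(L,\beta)=\langle\widehat f\,\rangle$ for an endomorphism $f$ of degree $n$ of $M_U^e$. This vanishes by~\eqref{eq:smaller}.

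(c) This follows from~\eqref{eq:projection} and from~\eqref{eq:diagonal} for $M_Q^e$.

Thus $w\cdot\lambda(c)=0$ for all $c$, where $w$ is prime to $p$ and does not depend on $c$. So $w\in J\subseteq\mathfrak p$, which is impossible because $p\in\mathfrak p$. Therefore $W$ is nilpotent and belongs to $\caln$. This is the desired contradiction, and Theorem~\ref{the:induction} is proved.\qed

\section{Proof of the isomorphism and generation statements}

\begin{proof}[Proof of Theorem~\ref{the:nil}]
Apply Theorem~\ref{the:induction} to $T=T^{\FIN}$. By~\eqref{eq:induction} we have $T_n(\calc[V/W])=NE_n(W;\calc)$ for infinite $W$, and this group is zero for finite $W$. For the last statement, let $\calp$ consist of all primes other than $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:family}~\ref{the:family:upper}]
Let $\CVCYC$ be the family of covirtually cyclic subgroups. We apply the Transitivity Principle to both inclusions in $\caln\subseteq\CVCYC\subseteq\VCYC$.

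Let $V\subseteq G$ be infinite covirtually cyclic, and put $T=T^{\caln\cap V}$. Then $T(\calc[V/W])=0$ for all $W\in\caln\cap V$. So $T_*(\calc)[\calp^{-1}]=0$ by Theorem~\ref{the:induction}.

Now let $V$ be virtually cyclic but not covirtually cyclic, and put $T=T^{\CVCYC\cap V}$. The subgroup $V_0$ which preserves the orientation of the line has index two and is covirtually cyclic. The other elements interchange $\calk^+$ and $\calk^-$. Hence $\calk=\ind_{V_0}^V\calk^+$ and $T(\calk)=0$. By Lemma~\ref{lem:line} we get $T(\calc)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:regular} and Theorem~\ref{the:primes}~\ref{the:primes:upper}]
Apply Theorem~\ref{the:family}~\ref{the:family:upper} with $\calp=\calq(G,\pi_0(\Lambda))$. Suppose that $Q\rtimes\IZ$ belongs to $\caln$ for a non-trivial $p$-group $Q$. It fixes a point of characteristic $p$ of $\pi_0(\Lambda)[\calp^{-1}]$, so $p\notin\calp$. But it also contains $\IZ/p\times\IZ$, so $p\in\calp$. This contradiction shows that all infinite members of $\caln$ are cyclic. By the hypothesis and the Transitivity Principle, the relative assembly map from $\FIN$ to $\caln$ is bijective.

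For a $t$-exact automorphism of a category with a bounded $t$-structure and Noetherian heart, both twisted Nil-terms of $K$-theory vanish. So the assembly map for $\IZ$ is an equivalence. This is due to Kirstein--Kremer, see~\cite[Theorem~A and Corollary~C]{KK} and the statement following the latter. Theorem~\ref{the:regular} is now proved.

For a regular ring $R$, the standard $t$-structure on $\Perf(R)$ has the required properties. Taking for $\Lambda$ the center of $R$ gives Theorem~\ref{the:primes}~\ref{the:primes:upper}.
\end{proof}

\section{Proof of the optimality statements}

\subsection{The set of primes}

\begin{proof}[Proof of Theorem~\ref{the:primes}~\ref{the:primes:lower}]
Let $H=\langle g\rangle\times\langle t\rangle\cong\IZ/p\times\IZ$ fix a point $R\to k$ of characteristic $p$. The maps $\IZ\to R\to k$ are $H$-equivariant for the trivial actions on $\IZ$ and $k$.

Put $\nu=1+g+\dots+g^{p-1}$. Since $(g-1)\nu=0$, there is a Dennis--Stein symbol $z=\langle t(g-1),\nu\rangle\in K_2(\IZ[H])$. By assertion~\ref{the:primes:upper}, its class in the cokernel of the relative assembly map for $\IZ$ has $p$-power order. Hence so does its image in the cokernel for $R$. It suffices to show that its image in the cokernel for $k$ is non-zero.

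The ring $B=k(t)[g]/(g^p-1)$ is local and not a field. By~\cite[Theorem~III.5.11.1]{Kbook}, $K_2(B)$ is presented by the symbols $\langle a,b\rangle$ with $1-ab\in B^\times$ and the relations
\[
\langle a,b\rangle=-\langle b,a\rangle,\quad
\langle a,b\rangle+\langle a,c\rangle=\langle a,b+c-abc\rangle,\quad
\langle a,bc\rangle=\langle ab,c\rangle+\langle ca,b\rangle.
\]
So $\omega\langle a,b\rangle=(1-ab)^{-1}da\wedge db$ defines a homomorphism to $\Omega^2_{B/k}$. This $B$-module is free on $\eta=dg\wedge dt/t$.

The image of the assembly map in $K_2(k[H])$ is generated by $K_2(k[\IZ/p])$ and the Steinberg symbols $\{t,u\}=\langle t,(1-u)/t\rangle$ for $u\in k[\IZ/p]^\times$. The map $\omega$ sends all of these into $k[\IZ/p]\cdot\eta$. In characteristic $p$ we have $\nu=(g-1)^{p-1}$, and hence
\[
\omega(z)=t(g-1)^{p-1}\eta\notin k[\IZ/p]\cdot\eta.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:subgroups}
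The prime $p$ need not occur for $G$ itself. Let $(\IZ/p)^n$ act on $k_n=\IF_p(x_1,\dots,x_n)$ by translating the variables, and let $R_n$ be the twisted group ring. Put $k=\bigcup_n k_n$ and $G=\bigcup_n(\IZ/p)^n\times H$, where $H=\IZ/p\times\IZ$ acts trivially. Then $p\in\calq(G,k)$.

The relative terms for $G$ and $k$ are the colimits of the Nil-groups of $H$ with coefficients in $R_n$. These are $p$-primary by Theorem~\ref{the:nil}. The map $R_n\to R_{n+1}$ factors through the diagonal map to
\[
R_n\otimes(\IF_p[x]\rtimes\IZ/p)\cong M_p(R_n[x^p-x]).
\]
So each structure map of the colimit is $p$ times a homomorphism, and the colimit is zero. Thus~\eqref{eq:rel} is bijective for $G$.
\end{remark}

From now on we use the theorem of Dundas--Goodwillie--McCarthy~\cite{DGM}: for a surjection of rings with nilpotent kernel, the cyclotomic trace identifies relative $K$-theory with relative $\TC$.

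\begin{remark}\label{rem:noncomm}
Commutativity is needed as well. Let $A_n$ be the $n$-th Weyl algebra over $\IF_p$, let $D_n$ be its skew field of fractions, and put $D=\bigcup_n D_n$. The inclusion $D_n\to D_{n+1}$ factors through $D_n\otimes A_1$. Since $1$ is a commutator in $A_1$, it induces zero on $\THH$. Hence $\THH(D)=0$, and $\TC$ vanishes on all group rings over $D$. So $NK_*(D[\IZ/p])=NK_*(D)=0$. For the trivial action of $G=\IZ/p\times\IZ$, the relative assembly map is therefore bijective for all subgroups, although $p\in\calq(G,D)$.
\end{remark}

\subsection{The family}

For a functor $\bfF$ from $\Or(W)$ to spectra, let $\Phi(\bfF)$ be the cofiber of its assembly map for the family of proper subgroups of $W$. In this subsection, suspensions of spaces are unreduced.

\begin{lemma}\label{lem:orbit}
Let $W=Q\rtimes\IZ$ be nilpotent, where $Q$ is a non-trivial finite $p$-group. Let $\calo\subseteq\Or(W)$ be the full subcategory of the orbits $W/W'$ with $W'\ne W$ and $QW'=W$. Then $\widetilde H_*(|\calo|;\IF_p)\ne0$.
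\end{lemma}
\begin{proof}
Let $U\subseteq Q$ be generated by $[W,W]$ and the $p$-th powers in $Q$. Each $W'$ as above lies in a maximal subgroup. As $W$ is nilpotent, this subgroup is normal of index $p$, and so it contains $U$. Hence $UW'\ne W$, and in particular $U\ne Q$. The functor $S\mapsto S/U$ is left adjoint to the inclusion into $\calo$ of the corresponding category for $W/U$. So we may assume that $W=Q\times\IZ$ with $Q=(\IZ/p)^r$ and $r\ge1$.

Now $|\calo|$ is the homotopy colimit of $W'\mapsto B(W/W')$ over the finite poset $\cals$ of these subgroups. The elementary abelian group $W/W'$ has rank $r$ if $W'$ is minimal in $\cals$, and smaller rank otherwise. Let $\calo'$ be the full subcategory given by the non-minimal elements. It is empty for $r=1$, and in general $\dim H_j(|\calo'|;\IF_p)=O(j^{r-2})$. Moreover,
\[
|\calo|/|\calo'|\simeq\bigvee_{W'\text{ minimal}}BQ_+\wedge\Sigma|\cals_{>W'}|.
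\]
Here $\cals_{>W'}$ is the poset of proper non-trivial subgroups of $Q$. By the Solomon--Tits theorem, its suspension is a non-empty wedge of $(r-1)$-spheres. So the Betti numbers of the quotient grow like $j^{r-1}$, and $H_j(|\calo|;\IF_p)\ne0$ for large $j$.
\end{proof}

\begin{lemma}\label{lem:nonvanishing}
Let $W$ be as in Lemma~\ref{lem:orbit}, acting trivially on a field $k$ of characteristic $p$. Then $\Phi(\bfK_k)/p\ne0$.
\end{lemma}
\begin{proof}
Let $X$ be the classifying space of $W$ for the family of proper subgroups, and identify $W/Q$ with $\IZ$. For $E\in\{K,\THH,\TC\}$, let $E_k$ be the functor on $\Or(W)$ that evaluates $E$ on the $k$-linear transport groupoid. Let $\overline E_k(S)$ be the value of the corresponding functor for $W/Q$ at $S/Q$. There is a natural map $E_k\to\overline E_k$. At $W/W'$ it is induced by $k[W']\to k[W'/(W'\cap Q)]$, whose kernel is nilpotent. Hence the square
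\begin{equation}\label{eq:square}
\begin{array}{ccc}
\Phi(K_k)&\longrightarrow&\Phi(\TC_k)\\
\downarrow&&\downarrow\\
\Phi(\overline K_k)&\longrightarrow&\Phi(\overline{\TC}_k)
\end{array}
\end{equation}
is cartesian. We examine the three corners other than $\Phi(K_k)$.

Since $k$ is regular, $H_*^\IZ(-;\bfK_k)$ inverts all equivariant maps that are homotopy equivalences of the underlying spaces. As $Q$ is a proper subgroup, $X/Q$ is contractible. So $\Phi(\overline K_k)=0$.

By~\cite[Theorem~2.7]{CMM}, the functor $\TC/p$ commutes with colimits of connective cyclotomic spectra. So modulo $p$ the two corners on the right are $\TC$ of $\Phi(\THH_k)$ and of $\Phi(\overline{\THH}_k)$. Recall that $\THH$ of the $k$-linearization of a groupoid is the smash product of $\THH(k)$ with the free loop space of the groupoid, with a base point added.

The free loop space of $S_{hW}$ is $(\coprod_{w\in W}S^w)_{hW}$. Since $W$ is not cyclic, each $X^w$ is contractible. Hence $\Phi(\THH_k)=0$ and $\Phi(\TC_k)/p=0$. This is an instance of cyclic assembly, compare~\cite{LRRV}.

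The free loop space of $(S/Q)_{h\IZ}$ is $\coprod_{j\in\IZ}((S/Q)^{j\IZ})_{h\IZ}$. For $j\ne\pm1$, the preimage of $j\IZ$ in $W$ is proper, so $(X/Q)^{j\IZ}$ is contractible. For $j=\pm1$ we have $(X/Q)^\IZ\simeq|\calo|$, because $(S/Q)^\IZ$ is a point for the orbits in $\calo$ and is empty for all other orbits. These two components lie over free $S^1$-orbits in the free loop space of $B\IZ$. As a spectrum with $S^1$-action, $Y=\Phi(\overline{\THH}_k)$ is therefore $S^1_+\wedge Y_0$, where $Y_0$ is the sum of two copies of $\THH(k)\wedge\Sigma|\calo|$.

It follows that $Y^{tC_p}=0$. The formula of Nikolaus--Scholze~\cite{NS} describes $\TC(Y)$, after $p$-completion, as the fiber of a map $Y^{hS^1}\to(Y^{tC_p})^{hS^1}$. So
\[
\TC(Y)/p\simeq Y^{hS^1}/p\simeq\Sigma Y_0/p.
\]
This is non-zero by Lemma~\ref{lem:orbit}, since $\THH(k)$ is a non-zero $\IF_p$-module spectrum. The claim now follows from~\eqref{eq:square}.
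\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:family}~\ref{the:family:lower}]
Suppose that $W$ belongs to $\caln$ but not to $\calf$. Then $W=Q\rtimes\IZ$. Let $\pi_0(\Lambda)[\calp^{-1}]\to k$ be a point fixed by $W$ as in the definition of $\caln$. The primes in $\calp$ are units in $k$. Since $\Lambda$ is connective, we obtain a $W$-equivariant map of commutative ring spectra $\Lambda\to k$, where $W$ acts trivially on $k$.

For every $k$-algebra $R$ and every subgroup $W'\subseteq W$, the $G$-category $\ind_{W'}^G\Perf(R)$ is thus $\Lambda$-linear. By the hypothesis and~\eqref{eq:induction}, the assembly map of $W'$ for the family $\calf\cap W'$ and $\bfK_R$ is a $\calp$-isomorphism. The family $\calf\cap W$ consists of proper subgroups. So the Transitivity Principle gives $\Phi(\bfK_R)[\calp^{-1}]=0$. If $Q$ is non-trivial, this contradicts Lemma~\ref{lem:nonvanishing} for $R=k$.

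If $W=\IZ$, take $R=k[\epsilon]/(\epsilon^2)$. Then $\bfK_R=\bfK_k\vee\bfF$, where $\bfF$ has homotopy groups only in positive degrees and
\[
\pi_1\bfF(W/W')=1+\epsilon k[W']\cong k[W'].
\]
Hence $\pi_1\Phi(\bfF)=k[W]/\sum_{W'\ne W}k[W']\cong k^2$. This is again a contradiction.
\end{proof}

\end{document}
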